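\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\def\ind{\mathbf 1}
\def\E{\mathcal E}
\def\D{\mathcal D}
\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\Id{\mathrm{Id}}
\newcommand\norm[1]{\lVert#1\rVert}

\begin{document}

\title[Long range random walks without scaling conditions]{Transition probability estimates for long range random walks without scaling conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two-sided space-time estimates for reversible Markov chains in discrete time. On any uniformly discrete doubling space we treat jump kernels comparable to $(V(x,d(x,y))\phi(d(x,y)))^{-1}$, where $\phi$ has upper index less than two and may be slowly varying. On graphs with Gaussian or sub-Gaussian estimates we remove all scaling conditions: the kernel need only be comparable to a mixture of uniform distributions on balls. A single formula then covers logarithmic, critical, light and lacunary monotone tails. This extends a theorem of Murugan and Saloff-Coste.
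\end{abstract}
\maketitle

\section{Introduction}
Throughout, $(M,d)$ is a countable metric space and $\mu$ gives each point a mass $\mu_x\in(0,\infty)$. The space is uniformly discrete, normalized so that $d(x,y)\ge1$ for $x\ne y$. Write $B(x,r)$ for the closed ball and $V(x,r)$ for its measure. We assume volume doubling:
\begin{equation}\label{VD}
V(x,2r)\le C_DV(x,r)<\infty\qquad(x\in M,\ r>0).
\end{equation}
Then balls are finite, $V(x,1)\le C\mu_x$, and for some $\alpha\ge2$,
\begin{equation}\label{VC}
\frac{V(x,R)}{V(y,r)}\le C\Big(\frac{R+d(x,y)}r\Big)^\alpha\qquad(0<r\le R).
\end{equation}
The positive constants $c,C$ may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

Consider a $\mu$-reversible Markov chain $(X_n)$ on $M$, with heat kernel $h_n(x,y)=\PP^x(X_n=y)/\mu_y$ and jump kernel $J=h_1$. Murugan and Saloff-Coste \cite[Theorem 1.1]{MS1} showed that
\begin{equation}\label{Jphi}
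J(x,y)\asymp\frac1{V(x,d(x,y))\,\phi(d(x,y))}\qquad(x,y\in M)
\end{equation}
implies
\begin{equation}\label{stable}
h_n(x,y)\asymp\frac1{V(x,\phi^{-1}(n))}\wedge nJ(x,y),
\end{equation}
provided that $\mu_x\asymp1$, that $V(x,r)\asymp V_h(r)$ for a function $V_h$ independent of $x$, and that $\phi$ is regularly varying of index in $(0,2)$. They asked whether \eqref{VD} alone is enough. They also described three situations in which space-time estimates were missing: index at least two, $\phi$ slower than every power, and oscillating kernels.

Our first result removes both homogeneity assumptions, the regular variation, and the positivity of the index. Set
\[
T(x,r)=\PP^x(d(x,X_1)>r),\qquad \phi^{-1}(t)=\inf\{r\ge1:\phi(r)\ge t\}.
\]

\begin{theorem}\label{tA}
Assume \eqref{VD} and \eqref{Jphi}, where $\phi:[0,\infty)\to(0,\infty)$ is continuous, non-decreasing and unbounded, and for some $\beta<2$,
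\begin{equation}\label{upper}
\frac{\phi(R)}{\phi(r)}\le C\Big(\frac{1+R}{1+r}\Big)^\beta\qquad(0\le r\le R).
\end{equation}
There exist $\varepsilon,c,C>0$ such that for all $n\ge1$ and $x,y\in M$, with $R=d(x,y)\vee\phi^{-1}(\varepsilon n)$,
\[
\frac{c\,n}{V(x,R)\phi(R)}\,e^{-CnT(x,R)}\le h_n(x,y)\le\frac{C\,n}{V(x,R)\phi(R)}\,e^{-cnT(x,R)}.
\]
\end{theorem}

\begin{rem}
\begin{enumerate}[(a)]
\item A regularly varying $\phi$ of positive index is comparable to a monotone one, and $T(x,R)\le C/\phi(R)$ for such $\phi$. The exponents are then bounded, and \eqref{stable} follows under \eqref{VD} alone.
\item Take $\phi(r)=\log^\gamma(e+r)$, $\gamma>1$, on an infinite connected doubling graph. Then $T(x,R)\asymp\log^{1-\gamma}(e+R)$ and $R\asymp d(x,y)\vee\exp((\varepsilon n)^{1/\gamma})$. This is the example for which the form of the estimate is left open in \cite{MS1}.
\item The theorem is false for $\beta=2$. On $\mathbb Z$, the choice $\phi(r)=(1+r)^2$ gives $h_n(0,0)\asymp(n\log n)^{-1/2}$ for $n\ge2$; see \cite{SZ1}.
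\end{enumerate}
\end{rem}

Beyond index two the geometry matters. Let $M$ be an infinite connected graph with its graph distance, satisfying \eqref{VD}. We say that $(SG_w)$ holds, where $w\ge2$, if some $\mu$-reversible nearest neighbour chain $Q$ (holding allowed) has a heat kernel $q_m$ satisfying
\[
\frac{c\,e^{-C(d(x,y)^w/m)^{1/(w-1)}}}{V(x,m^{1/w})}\le q_m(x,y)\le\frac{C\,e^{-c(d(x,y)^w/m)^{1/(w-1)}}}{V(x,m^{1/w})}
\]
for $m\ge1\vee d(x,y)$. Cayley graphs of polynomial growth satisfy $(SG_2)$, and the Sierpi\'nski graphs give examples with $w>2$.

Let $(a_k)_{k\ge0}$ be \emph{any} probability vector with $a_0>0$. Put $r_k=2^k$ and
\begin{gather*}
F_a(x,r)=\sum_{k:\,r_k\ge r}\frac{a_k}{V(x,r_k)},\qquad \Lambda_k=\sum_{j>k}a_j,\qquad \sigma_k=\sum_{j\le k}a_jr_j^w,\\
\rho_k(n)=(r_k^w+n\sigma_k)^{1/w},\qquad \Phi_k(\lambda)=1+\sum_{j\le k}a_j(e^{\lambda r_j}-1)^w,\\
I_k(n,D)=\sup_{\lambda\ge0}\{\lambda(D-r_k)-n\log\Phi_k(\lambda)\}\in[0,\infty].
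\end{gather*}

\begin{theorem}\label{tB}
Assume \eqref{VD} and $(SG_w)$, and suppose that for some $A\ge1$,
\begin{equation}\label{Ja}
cF_a(x,d(x,y))\le J(x,y)\le CF_a(x,d(x,y)/A)\qquad(x,y\in M).
\end{equation}
For $b>0$ define
\[
H_b(n,x,y)=\sum_{k\ge0}\frac{1\wedge na_k}{V(x,\rho_k(n))}\exp\Big(-bn\Lambda_k-I_k\big(n,b\,d(x,y)\big)\Big).
\]
Then there exist $c,C>0$, depending on $(a_k)$ only through $a_0$, such that
\[
cH_C(n,x,y)\le h_n(x,y)\le CH_c(n,x,y)\qquad(n\ge1,\ x,y\in M).
\]
\end{theorem}

\begin{rem}
\begin{enumerate}[(a)]
\item The $k$th term accounts for the paths whose largest jump is drawn at scale $r_k$. Such paths spread over distance $\rho_k(n)$, and $I_k$ is the cost of going further.
\item If $V(x,r)\asymp V_h(r)$, then \eqref{Ja} holds whenever $J(x,y)\asymp g(d(x,y))$ with $g$ non-increasing and $g(1)>0$. Take $A=2$ and $a_k$ proportional to $(g(r_k)-g(r_{k+1}))V_h(r_k)+\ind_{k=0}$. For general $V$, a kernel \eqref{Jphi} with $\phi$ monotone and doubling corresponds to $a_k\asymp1/\phi(r_k)$.
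\item Since $I_k(1,D)=0$ for $D\le r_k$ and $I_k(1,D)=\infty$ for $D>(w+1)r_k$, the conclusion for $n=1$ returns \eqref{Ja} up to dilation of the distance. In this sense the hypothesis on $J$ is necessary.
\item The sequence $(a_k)$ may have arbitrarily long gaps, but $F_a$ is monotone. Kernels that vanish on some annuli and reappear further out, also mentioned in \cite{MS1}, are not covered.
\end{enumerate}
\end{rem}

The estimate \eqref{stable} originates in \cite{BL}; see also \cite{CK}. In continuous time, homogeneity of the volume was removed in \cite{CKW1} under reverse doubling, and in \cite{Mal} for a class of spaces containing doubling graphs. Characterizations of \eqref{stable} are given there and in \cite{MS3,Mur}. The results closest to Theorem \ref{tB} are those of Bae, Kang, Kim and Lee \cite{BKKL} and Chen, Kumagai and Wang \cite{CKW2}, who treat lighter polynomial tails in continuous time. All these works assume that $\phi(R)/\phi(r)$ lies between two \emph{positive} powers of $R/r$. The matching bounds of \cite{BKKL} further require a scale function of lower index greater than one. It is these scaling conditions that we remove. Unlike several of those papers, we consider only discrete spaces.

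Exponentially damped kernels on $\mathbb R^d$ are treated in \cite{CKK}. For critical or slowly varying tails, on-diagonal estimates appear in \cite{MS2,SZ1,SZ2}. Off-diagonal estimates for slowly varying isotropic L\'evy processes are in \cite{GRT}. Sums over the largest scale appear in the ultrametric heat kernels of \cite{BGPW}, and tail estimates up to dilation for general sums of independent variables in \cite{HM}.

We use no Harnack inequality. We apply Meyer's decomposition, brought to this subject in \cite{BGK}, at all scales at once, and retain the killing caused by the removed jumps. The other borrowed tools are Davies' method \cite{CKS}, resolvents as cutoff functions \cite{BB,AB}, the Kusuoka--Stroock derivation of the Poincar\'e inequality \cite{KS}, Nash's arguments in the form of \cite{FS}, and Delmotte's comparison of discrete and continuous time \cite{Del}.

Section \ref{sA} proves Theorem \ref{tA}. Section \ref{sF} reduces Theorem \ref{tB} to chains of bounded range and gives functional inequalities for them. Section \ref{sE} contains exit time and on-diagonal estimates. The upper and lower bounds are completed in Sections \ref{sU} and \ref{sL}. Kernels are identified with operators, and all products and norms are taken with respect to $\mu$.

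\section{Heat kernel estimates under volume doubling}\label{sA}
In this section we assume the hypotheses of Theorem \ref{tA}. Put
\[
F(x,r)=\frac1{V(x,r)\phi(r)},\qquad\Lambda(x,r)=\sum_zF(x,r\vee d(x,z))\mu_z\asymp\frac1{\phi(r)}+T(x,r).
\]
Both functions are non-increasing in $r$, and change by a bounded factor when $x$ moves by $O(r)$. Also $F(x,r)\le CK^{\alpha+2}F(x,Kr)$ for $K\ge1$.

\begin{lemma}\label{llog}
For $1\le r\le r'$,
\[
\frac c{\phi(r')}\log\frac{F(x,r)}{F(x,r')}\le\Lambda(x,r)-\Lambda(x,r')\le\frac C{\phi(r)}\log\frac{F(x,r)}{F(x,r')}.
\]
\end{lemma}
\begin{proof}
The difference equals $\int_{F(x,r')}^{F(x,r)}\mu\{z:F(x,d(x,z))>\theta\}\,d\theta$. For $\theta$ in this interval let $s=\sup\{t:F(x,t)>\theta\}\in[r,r']$. By doubling, $\theta\asymp F(x,s)$, and the integrand is comparable to $V(x,s)\asymp1/(\theta\phi(s))$.
\end{proof}

For $r\ge1$ define the symmetric sub-Markov kernel
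\[
S_r(x,y)=\ind_{d(x,y)\le r}\big(J(x,y)-c_0\sqrt{F(x,r)F(y,r)}\big),
\]
with $c_0$ so small that $S_r\ge\frac12J\ind_{d\le r}$. Then $S_r$ increases to $J$ as $r\to\infty$, and
\begin{equation}\label{rest}
(J-S_r)(x,y)\asymp F(x,r\vee d(x,y)).
\end{equation}
Thus the $S_r$-chain is killed at $x$ with probability comparable to $\Lambda(x,r)$. Let $Z$ be the chain that holds instead of being killed. Its kernel $\bar S_r$ is comparable to $J\ind_{d\le r}$.

\begin{lemma}\label{lexitA}
For $r\ge1$, $K\geq 0$ and $m\ge0$,
\[
\PP^x\big(\max_{i\le m}d(x,Z_i)>Kr\big)\le Ce^{-cK+Cm/\phi(r)}.
\]
\end{lemma}
\begin{proof}
Kill $Z$ independently with probability $p=\phi(0)/(2\phi(r))$ per step. Consider the scales $s=2^{-i}r\ge1$. Call a probability density \emph{$s$-regular about $z$} if it is at most $C\ind_{B(z,s)}/V(z,s)$, for a fixed large $C$. Point masses are regular at the smallest scale.

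For $s<r$, let $N_s(x,y)$ equal $\bar S_r(x,y)\wedge\sqrt{F(x,s)F(y,s)}$ if $d(x,y)\le s$, and $\bar S_r(x,y)$ otherwise. Put $N_r=0$. For $s<r$,
\[
N_s(y,\cdot)\asymp F(y,2s\vee d(y,\cdot))\ind_{B(y,r)}.
\]
The right side is comparable to a non-negative combination of the indicators of $B(y,s')$, $s'\in\{2s,\dots,r\}$. So the position after an $N_s$-step from $y$ has a density which is a mixture of densities regular about $y$ at scales at least $2s$.

Until it is killed or makes an $N_s$-step, the chain moves by $W=(1-p)(\bar S_r-N_s)$. This kernel is symmetric and has range $s$. Moreover
\[
W\ind\le1-\frac c{\phi(s)},\qquad\sum_yd(x,y)^2W(x,y)\mu_y\le\frac{Cs^2}{\phi(s)},
\]
the second bound by \eqref{upper} and summation over dyadic annuli. Let $u(y)$ be the probability that the $W$-chain from $y$ visits $B(z,Ks)^c$, and let $\xi=(e^{\eta(K-d(z,\cdot)/s)}-1)_+$ with $0<\eta\le1$. Since $u=Wu$ where $\xi\ne0$,
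\begin{align*}
\frac c{\phi(s)}\norm{\xi u}_2^2\le\langle\xi u,(\Id-W)\xi u\rangle
&=\frac12\sum_{x,y}W(x,y)u(x)u(y)(\xi(x)-\xi(y))^2\mu_x\mu_y\\
&\le\frac{C\eta^2}{\phi(s)}\big(\norm{\xi u}_2^2+V(z,(K+1)s)\big).
\end{align*}
We used $u\le1$ and $|\xi(x)-\xi(y)|\le C\eta(1+\xi(x))d(x,y)/s$. For small $\eta$ this gives $\norm{\xi u}_2^2\le CV(z,(K+1)s)$. Hence $\langle f,u\rangle\le Ce^{-cK}$ for every $f$ that is $s$-regular about $z$. So the maximal distance from $z$ of the $W$-chain started from $f$ has mean at most $Cs$.

Let $E(s)$ be the supremum of the mean maximal distance of the killed chain $Z$ from the centre, over initial densities regular at scales at least $s$. We have shown that $E(r)\le Cr$ and $E(s)\le Cs+E(2s)$. Thus $E(s)\le Cr$ at all scales. By Markov's inequality and the strong Markov property, the killed chain started at $x$ leaves $B(x,Kr)$ with probability at most $Ce^{-cK}$. Divide by $(1-p)^m$ to conclude.
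\end{proof}

Write $U_r(x,m)=S_r^m\ind(x)$ for the survival probability.

\begin{lemma}
For $1\le r\le r'$ and $K\ge1$,
\begin{align}
U_r(x,m)&\le Ce^{-cK}+e^{-cm\Lambda(x,Kr)},\label{U1}\\
U_r(x,m)&\le C_\varepsilon e^{-cm\Lambda(x,r)}\qquad\text{if }\varepsilon m\le\phi(r),\label{U2}
\end{align}
and
\begin{equation}\label{U3}
(S_{r'}^n-S_r^n)(x,y)\le CF(x,r)e^{-cd(x,y)/r'}\sum_{m<n}\sqrt{U_{r'}(x,m)U_{r'}(y,n-1-m)}.
\end{equation}
The right side of \eqref{U3} with $r=r'=1$ also bounds $S_1^n(x,y)$.
\end{lemma}
\begin{proof}
The probability that the $S_r$-chain is alive at time $m$ and has left $B(x,Kr)$ is at most $Ce^{-cK+Cm/\phi(r)}\wedge e^{-cm/\phi(r)}$, hence at most $Ce^{-cK}$. Inside this ball the killing probability is at least $c\Lambda(x,Kr)$. This proves \eqref{U1}. For \eqref{U2} take $K=1+m\Lambda(x,r)$; Lemma \ref{llog} gives $m\Lambda(x,Kr)\ge K-1-C\varepsilon^{-1}\log(2K)$.

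Next, $S_{r'}^n-S_r^n=\sum_{m<n}S_r^m(S_{r'}-S_r)S_{r'}^{n-1-m}$. By \eqref{rest} and \eqref{VC}, for $0<\eta\le1$,
\[
(S_{r'}-S_r)(z,z')\le CF(x,r)\Big(1+\frac{d(x,z)}r\Big)^\alpha e^{\eta(d(x,z)+d(y,z')-d(x,y))/r'}.
\]
Take $\eta$ small, and apply Cauchy--Schwarz and the exponential tail bound above to the sums over $z$ and $z'$. The same argument applies to $S_1^n=S_1S_1^{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tA}]
Since $\phi(R)\ge\varepsilon n$, we may replace $T$ by $\Lambda$ in the statement. Put $\Theta=e^{-n\Lambda(x,R)}$. The value of $\varepsilon$ is chosen in the last step.

\emph{Lower bound.} Take $r=R$ in Lemma \ref{lexitA}. Choose $K$ so that $Z$ stays within distance $KR$ of its starting point for $n$ steps with probability at least $1/2$. Since $S_R(z,z)\mu_z\ge c$, we have $S_R(z,\cdot)\ge e^{-C\Lambda(z,R)}\bar S_R(z,\cdot)$. On $B(x,(K+1)R)$ we have $\Lambda(\cdot,R)\le C\Lambda(x,R)$ and $J-S_R\ge cF(x,R)$. Therefore
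\[
h_n(x,y)\ge\sum_{m<n}S_R^m(J-S_R)S_R^{n-1-m}(x,y)\ge cnF(x,R)\Theta^C.
\]

\emph{Scales above $R$.} By doubling we can choose $R=R_0<R_1<\cdots$ with $c\le F(x,R_{i+1})/F(x,R_i)\le1/2$. By \eqref{U2}, \eqref{U3} and $d(x,y)\le R$,
\[
(h_n-S_R^n)(x,y)\le C_\varepsilon nF(x,R)\sum_{i\ge0}2^{-i}e^{-cn\Lambda(x,R_{i+1})}.
\]
Lemma \ref{llog} gives $n\Lambda(x,R_{i+1})\ge n\Lambda(x,R)-C(i+1)/\varepsilon$. After decreasing $c$ in terms of $\varepsilon$, the sum is at most $C\Theta^c$.

\emph{Scales below $R$.} Suppose first that $R=1\vee d(x,y)$. Telescope $S_R^n$ along the radii $2^i\wedge R$. By \eqref{U3}, $U_{r'}\le U_R$ and \eqref{U2},
\[
S_R^n(x,y)\le C_\varepsilon nF(x,R)\Theta^c\sum_{1\le 2^i\le R}(R/2^i)^{\alpha+2}e^{-cR/2^i},
\]
and the last sum is bounded.

Otherwise $\phi(R)=\varepsilon n$. Telescope along radii $R=s_0>\dots>s_N=1$ chosen so that $F(x,s_{i+1})\le C_1F(x,s_i)$ and $F(x,s_i)\ge2^{i-1}F(x,R)$. In \eqref{U3} with $r'=s_i$, write the square root as a product of two fourth roots. One is at most $C_\varepsilon\Theta^c$ by \eqref{U2}. The other, multiplied by $e^{-cd(x,y)/s_i}$, is at most
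\[
Ce^{-cK}+Ce^{-cn\Lambda(x,Ks_i)}\qquad\text{for every }K\ge1.
\]
This is clear if $d(x,y)>Ks_i$. Otherwise it follows from \eqref{U1}, because $\Lambda(y,Ks_i)\asymp\Lambda(x,Ks_i)\le C$ and one of the two times is at least $(n-1)/2$. By Lemma \ref{llog} (or trivially, if $Ks_i>R$),
\[
n\Lambda(x,Ks_i)\ge\frac c\varepsilon\log\frac{F(x,Ks_i)}{F(x,R)}\ge\frac{c'}\varepsilon\big(i-C\log(2K)\big).
\]
Taking $K=K_0(i+1)$, we obtain
\[
S_R^n(x,y)\le C_\varepsilon nF(x,R)\Theta^c\sum_{i\ge0}C_1^i\Big(e^{-cK_0i}+e^{-c(i-C\log(2K_0(i+1)))/\varepsilon}\Big).
\]
The constants $c,C,C_1$ do not depend on $\varepsilon$ or $K_0$. The series converges when $K_0$ is large and $\varepsilon$ is small.
\end{proof}

\section{Truncation and functional inequalities}\label{sF}
From now on we assume the hypotheses of Theorem \ref{tB}.

\subsection{Chains of level $k$}
A \emph{chain of level $k$} has a Markov kernel $W=\sum_{j\le k}W_j$, where each $W_j$ is symmetric and
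\begin{equation}\label{level}
ca_j\frac{\ind_{d(x,y)\le r_j}}{V(x,r_j)}\le W_j(x,y)\le Ca_j\frac{\ind_{d(x,y)\le Ar_j}}{V(x,r_j)}.
\end{equation}
A step made with $W_j$ has \emph{label} $j$. From any point, label $j$ has probability comparable to $a_j$. Since $a_0>0$, the holding probability is bounded below.

The kernel $J$ has such a decomposition with $k=\infty$. Indeed, replace $V(x,r_j)$ by $\sqrt{V(x,r_j)V(y,r_j)}$ in the two bounds of \eqref{level}. For each $(x,y)$, by \eqref{Ja}, some convex combination of the two bounds sums over $j$ to $J(x,y)$.

Given $0\le l\le k$, put $\ell=\sum_{l<j\le k}a_j$. Divide $\sum_{j\le l}W_j$ by $1-c\ell$, with $c$ small, and put the missing mass on the diagonal with label $0$. That mass is at most $C\ell$. The resulting \emph{truncation} $W'$ has level $l$, and
\begin{equation}\label{trunc}
e^{-C\ell}W'_j\le W_j\le e^{-c\ell}W'_j\qquad(j\le l).
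\end{equation}

In the rest of the paper $X$ is a chain of finite level $k$. We drop the subscript from $r_k,\sigma_k,\rho_k,\Phi_k,I_k$, and note that $a_0\le\sigma\le r^w$. Constants depend only on $w,A,a_0$ and the constants in \eqref{VD}, $(SG_w)$ and \eqref{level}. Our results therefore apply also to truncations, of which only a bounded number are ever nested.

Sort the paths of the original chain by their largest label. By \eqref{trunc}, Theorem \ref{tB} then reduces to the following statement.

\begin{prop}\label{pmain}
For a chain of level $k$, let $g_n(x,y)\mu_y$ be the $\PP^x$-probability that $X_n=y$ and label $k$ has occurred. Then for $n\ge1$,
\[
c\frac{1\wedge na_k}{V(x,\rho(n))}e^{-I(n,Cd(x,y))}\le g_n(x,y)\le C\frac{1\wedge na_k}{V(x,\rho(n))}e^{-I(n,cd(x,y))}.
\]
\end{prop}

We record some properties of $I$. Directly from its definition,
\begin{equation}\label{I1}
\begin{gathered}
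tI(n,D)\le I(n,tD)\quad(t\ge1),\\
I(n,D)\le I(m,D)\le I(n,4D)\quad(n/4\le m\le n).
\end{gathered}
\end{equation}
With $\rho=\rho(n)$, we also have
\begin{equation}\label{I2}
n\log\Phi(1/\rho)\le e^w,\qquad I(n,D)\ge D/\rho-C,\qquad I(n,c\rho)\le1.
\end{equation}
The first bound holds as $r\le\rho$, and implies the second. The third is trivial if $\rho\le2r$. Otherwise $n\sigma\ge\rho^w/2$, and it follows from concavity of the logarithm:
\[
n\log\Phi(\lambda)\ge n\sum_{j\le k}a_j\log\big(1+(e^{\lambda r_j}-1)^w\big)\ge c\big((\lambda\rho)^w\wedge\lambda\rho\big).
\]

\subsection{Poincar\'e inequalities and weights}
Let $L=\Id-W$ and $\E(f)=\langle Lf,f\rangle$. For a weight $\omega>0$ and a kernel $N$ put
\begin{gather*}
\Gamma_sf(x)=\frac1{V(x,s)}\sum_{y\in B(x,s)}(f(x)-f(y))^2\mu_y,\qquad\D_s^\omega(f)=\sum_x\omega(x)\Gamma_sf(x)\mu_x,\\
\E_N^\omega(f)=\sum_{x,y}\omega(x)N(x,y)(f(x)-f(y))^2\mu_x\mu_y.
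\end{gather*}
Set $m_j=\lceil(Ar_j)^w\rceil$ and $Q_j=Q^{m_j}$. By $(SG_w)$ we have $W_j\le Ca_jQ_j$. We write $f_B$ for the mean of $f$ on $B$.

\begin{lemma}\label{lPI}
Let $s\ge r_j$, and let $\log\omega$ be $(2/s)$-Lipschitz. Then
\begin{equation}\label{comp}
c(r_j/s)^w\D_{3s}^\omega(f)\le\E_{Q_j}^\omega(f)\le C\D_{r_j}^\omega(f).
\end{equation}
Consequently, if $l\le k$ and $s\ge r_l$,
\begin{equation}\label{PP}
\E_W^\omega(f)\ge c\sigma_ls^{-w}\D_{3s}^\omega(f).
\end{equation}
If $s\ge1$ and $\omega=e^{-2d(o,\cdot)/s}$, then
\begin{equation}\label{WP}
\sum_x\omega(x)(f(x)-f_{B(o,s)})^2\mu_x\le C\D_{3s}^\omega(f).
\end{equation}
\end{lemma}
\begin{proof}
Let $t\ge1$ be an integer. Join two points at distance at most $2t$ by at most six geodesic steps of length at most $\lceil t/3\rceil$. Compare the means of $f$ on the balls of radius $\lfloor t/3\rfloor$ about successive points. This gives
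\[
\Gamma_{2t}f(x)\le C\Gamma_tf(x)+C(\Gamma_tf)_{B(x,3t)},\qquad\text{so}\qquad\D_{2t}^\omega\le Ce^{6t/s}\D_t^\omega.
\]
Thus $\D_{2^ir_j}^\omega\le e^{C2^i}\D_{r_j}^\omega$. By $(SG_w)$ and doubling, $\E_{Q_j}^\omega\le C\sum_{i\ge0}\exp(-c2^{iw/(w-1)})\D_{2^ir_j}^\omega$. The upper bound in \eqref{comp} follows.

For the lower bound let $N=\lceil(8s/r_j)^w\rceil$, so that $Nm_j\asymp s^w$. For $x,y\in B(o,4s)$ we have $q_{Nm_j}(x,y)\ge c/V(o,s)$. Paths leaving $U=B(o,Ks)$ contribute at most $\sup_{i\le Nm_j,\,z\notin U}q_i(z,y)\le Ce^{-cK}/V(o,s)$. Restrict $Q_j$ to $U$ and put the missing mass on the diagonal. For large $K$, the $N$th power of this symmetric Markov kernel is therefore at least $c/V(o,s)$ on $B(o,4s)^2$. As $1-\xi^N\le N(1-\xi)$ on $[-1,1]$, the spectral theorem gives
\[
\frac c{V(o,s)}\sum_{x,y\in B(o,4s)}(f(x)-f(y))^2\mu_x\mu_y\le N\sum_{x,y\in U}Q_j(x,y)(f(x)-f(y))^2\mu_x\mu_y.
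\]
Multiply by $\omega(o)\mu_o/V(o,s)$ and sum over $o$ to complete \eqref{comp}. Since $\E_W^\omega\ge c\sum_{j\le l}a_j\D_{r_j}^\omega$, we get \eqref{PP}.

For \eqref{WP}, take points $x=x_0,x_1,\dots$ spaced $\lfloor s\rfloor$ apart on a geodesic ending at $o$, the last gap being possibly shorter. Telescoping and Cauchy--Schwarz give
\[
(f(x)-f_{B(o,s)})^2\le C\Gamma_{3s}f(x)+C\sum_i(1+i)^2(\Gamma_{3s}f)_{B(x_i,s)}.
\]
If $z\in B(x_i,s)$, then $\omega(x)\le Ce^{-i}\omega(z)$ and $x\in B(z,(i+1)s)$. Sum against $\omega(x)\mu_x$, and use $\sum_i(1+i)^{2+\alpha}e^{-i}<\infty$.
\end{proof}

\begin{lemma}\label{lweight}
Let $s\ge r$, and let $\log\omega$ be $(1/s)$-Lipschitz. There is $u\asymp\omega$ such that for $f\in\ell^2$,
\begin{equation}\label{CS}
\sum_{x,y}W(x,y)f(x)^2\Big(\log\frac{u(y)}{u(x)}\Big)^2\mu_x\mu_y\le C\E(f)+C\sigma s^{-w}\norm f_2^2.
\end{equation}
If $\omega\in\ell^2$, then also $\E(u)\le C\sigma s^{-w}\norm u_2^2$.
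\end{lemma}
\begin{proof}
By $(SG_w)$ and Young's inequality, $\sum_yq_i(x,y)e^{d(x,y)/s}\mu_y\le Ce^{Ci/s^w}$. Apply this to $\omega$ and $1/\omega$, and use $Q^i\omega\cdot Q^i(1/\omega)\ge1$. We find $ce^{-Ci/s^w}\omega\le Q^i\omega\le Ce^{Ci/s^w}\omega$. Hence for a large constant $\kappa$,
\[
u:=s^{-w}\sum_{i\ge0}e^{-\kappa i/s^w}Q^i\omega\asymp\omega,\qquad u-e^{-\kappa/s^w}Qu=s^{-w}\omega.
\]
It follows that $|u-Qu|\le Cs^{-w}u$ and that $Q_ju\le(1+C(r_j/s)^w)u$ for $j\le k$. The last assertion holds because $\E(u)\le C\sum_{j\le k}a_jm_j\langle(\Id-Q)u,u\rangle$.

With $t=\sqrt{u(y)/u(x)}$ we have
\[
(f(x)-f(y))^2\ge f(x)^2(1-t)+f(y)^2(1-1/t),\qquad2(1-t)=(1-t)^2+1-t^2.
\]
Summing against the symmetric kernel $Q_j$ yields
\[
\sum_{x,y}Q_j(x,y)f(x)^2(1-t)^2\mu_x\mu_y\le\E_{Q_j}^1(f)+C(r_j/s)^w\norm f_2^2.
\]
On the support of $W_j$ we have $t\asymp1$, so $|\log t|\le C|1-t|$. Multiply by $a_j$, sum, and use \eqref{comp}.
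\end{proof}

\begin{lemma}\label{lDG}
There is $\eta>0$ such that, if $s\ge r$ and $f\in\ell^2$ is supported in $\Omega$, then
\[
\norm{e^{\eta d(\cdot,\Omega)/s}e^{-tL}f}_2\le Ce^{Ct\sigma/s^w}\norm f_2.
\]
\end{lemma}
\begin{proof}
Apply Lemma \ref{lweight} to $\omega=e^{(d(\cdot,\Omega)\wedge N)/s}$, and let $v=u^\eta e^{-tL}f$. Then
\[
\frac12\frac d{dt}\norm v_2^2=-\E(v)+\sum_{x,y}W(x,y)v(x)v(y)\Big(\cosh\Big(\eta\log\frac{u(y)}{u(x)}\Big)-1\Big)\mu_x\mu_y.
\]
By \eqref{CS}, this is at most $C\sigma s^{-w}\norm v_2^2$ for small $\eta$. Integrate and let $N\to\infty$.
\end{proof}

\section{Exit time estimates and on-diagonal upper bound}\label{sE}
Let $Y_t$ be the chain $X$ run at the times of a rate one Poisson process. Following \cite{Del}, we have the pointwise bound
\begin{equation}\label{Del}
W^n(x,y)\le Ce^{-nL}(x,y).
\end{equation}
Indeed, write $W=\kappa\Id+(1-\kappa)\bar W$ with $\bar W$ Markov and $\kappa>0$ constant, and expand both sides in powers of $\bar W$. Let $N_1,N_2$ be independent Poisson variables of means $(1-\kappa)n$ and $\kappa n$. The ratio of the $i$th coefficients is $\PP(N_2=n-i)/\PP(N_1+N_2=n)\le C$.

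We now call a probability density \emph{$s$-regular about $z$} if it is at most $C\ind_{B(z,As)}/V(z,s)$. The position after a step of label $j$ from $z$ has an $r_j$-regular density. Let $l_*$ be the least index with $\sigma_{l_*}\ge\sigma/2$. Then
\begin{equation}\label{median}
\sum_{l_*\le j\le k}a_j\ge\frac\sigma{2r^w}.
\end{equation}

\begin{lemma}\label{lNash}
Start $Y$ from a density $f$ that is $s_0$-regular about $z$, where $r_{l_*}\le s_0\le r$. Let $\rho=\rho(t_0)$ and $K\ge1$. If $\norm{d(z,Y_t)}_{L^{\alpha/2}}\le K\rho$ for $t\le t_0$, then
\[
\norm{e^{-t_0L}f}_2^2\le\frac{CK^\alpha}{V(z,\rho)}\Big(\frac{\rho^w}{s_0^w+\sigma t_0}\Big)^{\alpha/w}.
\]
\end{lemma}
\begin{proof}
Let $v=e^{-tL}f$ and $E(t)=\norm v_2^2$. For $s_0\le s\le\rho$ put $\bar v(x)=v_{B(x,s)}$. Minkowski's inequality and \eqref{VC} give
\[
\norm{\bar v}_2^2\le C\big(\EE\,V(Y_t,s)^{-1/2}\big)^2\le\frac{C(K\rho/s)^\alpha}{V(z,\rho)}.
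\]
By \eqref{PP} with $l=l_*$, we have $\norm{v-\bar v}_2^2\le Cs^w\sigma^{-1}\E(v)$. Thus, with $\mathsf B=C(K\rho)^\alpha/V(z,\rho)$,
\[
E\le\mathsf Bs^{-\alpha}-Cs^w\sigma^{-1}E',\qquad E(0)\le\mathsf Bs_0^{-\alpha}.
\]
The function $s(t)=(2\mathsf B/E(t))^{1/\alpha}\ge s_0$ is non-decreasing, and satisfies $(s^w)'\ge c\sigma$ as long as $s(t)\le\rho$. Hence $s(t_0)^w\ge c(s_0^w+\sigma t_0)$.
\end{proof}

\begin{lemma}\label{lreg}
If the initial density $f$ is $r$-regular about $z$, then $\EE\,d(z,X_n)\le C\rho(n)$.
\end{lemma}
\begin{proof}
Let $d_t=d(z,Y_t)$. Fix $t_1$ and put $K=1+\sup_{t\le t_1}\norm{d_t}_{L^{\alpha/2}}/\rho(t)$, which is finite as the range is bounded. For $t\le t_1$ define $t'\le t$ by $\rho(t')=r\vee(\rho(t)/4)$. By Lemma \ref{lNash}, $\norm{e^{-t'L}f}_2^2\le CK^\alpha/V(z,\rho(t))$. Apply Lemma \ref{lDG} to $\ind_{B(z,D)}e^{-t'L}f$ with $s=\rho(t)$. By Cauchy--Schwarz and doubling,
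\[
\PP(d_t>2D)\le\PP(d_{t'}>D)+\big(1\wedge CK^{\alpha/2}e^{-cD/\rho(t)}\big).
\]
Integration gives $\norm{d_t}_{L^{\alpha/2}}\le2\norm{d_{t'}}_{L^{\alpha/2}}+C\rho(t)\log(2K)$. Since $\norm{d_{t'}}_{L^{\alpha/2}}\le K\rho(t)/4+Ar$, we get $K\le K/2+C\log(2K)$. So $K\le C$, and \eqref{Del} finishes the proof.
\end{proof}

We next pass to an arbitrary starting point. Write $X_n^*=\max_{i\le n}d(X_0,X_i)$.

\begin{prop}\label{pexit}
There is $\delta_0\in(0,1)$ such that for all $x$, $n$ and $D$,
\begin{align}
\PP^x(X_n^*\ge D)&\le Ce^{-cD/s+Cn\sigma/s^w}&&\text{if }s\ge r,\label{T1}\\
\PP^x(d(x,X_m)\ge D)&\le Ce^{-I(n,cD)}&&\text{if }m\le n,\label{T2}\\
\PP^x(d(x,X_n)\le s)&\ge c&&\text{if }s>0,\ n\sigma\le\delta_0s^w.\label{T3}
\end{align}
\end{prop}
\begin{proof}
We first show, for $n\ge1$, that
\begin{equation}\label{mom}
\EE^xd(x,X_n)\le C\rho(n).
\end{equation}
Put $\ell_j=\sum_{j<i\le k}a_i$ and $b_j=\ell_j+1/n$. Call a step a \emph{record} if its label exceeds all earlier labels. A record of label $j$ occurs by time $n$ with probability at most $Ca_j\sum_{m<n}e^{-cm\ell_{j-1}}\le Ca_j/b_{j-1}$.

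Consider the piece of path that starts with this step and ends just before the next record, or at time $n$. The density after its first step is $r_j$-regular. Apply \eqref{trunc} and Lemma \ref{lreg} at level $j$, and sum over the length of the piece. Its conditional mean displacement is at most
\[
C\max_{m\le n}e^{-cm\ell_j}\rho_j(m)+C\ell_j\sum_{m\le n}e^{-cm\ell_j}\rho_j(m)\le C\big(r_j+(\sigma/b_j)^{1/w}\big).
\]
Now \eqref{mom} follows from $\sum_{j\le k}r_j\le2r$ and
\[
\sum_{j\le k}\frac{b_{j-1}-b_j}{b_{j-1}}\,b_j^{-1/w}\le w\sum_{j\le k}\big(b_j^{-1/w}-b_{j-1}^{-1/w}\big)\le wn^{1/w}.
\]

For \eqref{T1} let $m=\lceil s^w/\sigma\rceil$, so that $\rho(m)\le Cs$. The strong Markov property gives $\PP^x(X_m^*>2D)\le2\sup_{y,\,i\le m}\PP^y(d(y,X_i)>D)$. So for large $K$ the exit time $\tau$ of $B(x,Ks)$ satisfies $\PP^x(\tau\le m)\le1/10$, whence $\EE^xe^{-2\tau/m}\le e^{-1}$. Reaching distance $D$ takes at least $\lfloor D/((K+A)s)\rfloor$ successive such exits. This proves \eqref{T1}.

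For \eqref{T2} fix $\lambda>0$, and let $s=c/\lambda$ with $c$ small. Put $\theta=\sum_{r_j\le s}a_j(r_j/s)^w\le1$, where sums run over $j\le k$. Weight each path by $e^{\lambda\cdot\text{displacement}}$. By \eqref{trunc} and \eqref{T1}, the runs of $i$ steps having only labels with $r_j\le s$ have total weight at most $Ce^{Ci\theta}$, from any starting point. A step with any other label $j$ has weight at most $Ca_je^{A\lambda r_j}$. Summing over the positions of the latter steps,
\[
\EE^xe^{\lambda d(x,X_m)}\le C\Big(e^{C\theta}+C\sum_{r_j>s}a_je^{A\lambda r_j}\Big)^m\le C\Phi(C'\lambda)^n.
\]
In the last step we used $\Phi(t\lambda)-1\ge t(\Phi(\lambda)-1)$ for $t\ge1$. Optimizing Markov's inequality over $\lambda$ gives \eqref{T2}.

For \eqref{T3} put $s'=\delta_0^{1/w}s$. If $s'<1$, then $n\le1/a_0$ and it suffices to hold $n$ times. Otherwise truncate to the labels with $r_j\le s'$. Then $n\ell\le1$ in \eqref{trunc}. By \eqref{mom} the truncated chain has mean displacement at most $Cs'$, which is at most $s/2$ for small $\delta_0$.
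\end{proof}

Since $\sigma\le s^w$, the bound \eqref{T1} passes to $Y$ by Poissonization. Hence Lemma \ref{lNash} always applies with $K\le C$. If $f$ is regular about $z$ at a scale in $[r_{l_*},r]$, we conclude that
\begin{equation}\label{L2}
\norm{e^{-tL}f}_2^2\le C_\delta/V(z,\rho(t))\qquad\text{whenever }\sigma t\ge\delta r^w.
\end{equation}

\begin{lemma}\label{ldiag}
With $\rho=\rho(n)$,
\[
\PP^y(X_n\in B(z,Ar))\le C\frac{V(z,r)}{V(z,\rho)}\Big(1+\frac{d(y,z)}\rho\Big)^{\alpha/2}.
\]
\end{lemma}
\begin{proof}
We may assume $n\sigma\ge r^w$. Let $\tau$ be the first step with label at least $l_*$. By \eqref{median},
\[
\PP^y(\tau>n/2)\le Ce^{-cn\sigma/r^w}\le C(r/\rho)^\alpha\le CV(z,r)/V(z,\rho).
\]
On $\{\tau\le n/2\}$, condition on $\tau$, its label, and the earlier path. The density of $X_\tau$ is then regular about $X_{\tau-1}$. Apply \eqref{Del}, Cauchy--Schwarz and \eqref{L2} to this density and to $\ind_{B(z,Ar)}/V(z,Ar)$. The conditional probability that $X_n\in B(z,Ar)$ is at most
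\[
CV(z,r)\big(V(X_{\tau-1},\rho)V(z,\rho)\big)^{-1/2}.
\]
Take expectations, using \eqref{VC} and \eqref{T1} with $s=\rho$.
\end{proof}

\section{Off-diagonal upper bound}\label{sU}

\begin{lemma}\label{loff}
With $\rho=\rho(n)$,
\[
\PP^y(X_n\in B(z,Ar))\le C\frac{V(z,r)}{V(z,\rho)}e^{-I(n,cd(y,z))}.
\]
\end{lemma}
\begin{proof}
The case $n=0$ is trivial. Let $D=d(y,z)$. By Lemma \ref{ldiag} and \eqref{I2} we may assume $D>4A\rho$. Let $N$ be least with $4^{-N}\rho\le r$. Put $n_i=\lfloor4^{-iw}n\rfloor$ for $i<N$ and $n_N=0$. Then $\rho(n_i)\asymp4^{-i}\rho$ and $2^{-N}D>Ar$. If $X_n\in B(z,Ar)$, then for some $i<N$ the event
\[
E_i=\{d(X_{n-n_i},z)\ge2^{-i}D,\ d(X_{n-n_{i+1}},z)<2^{-i-1}D\}
\]
occurs. By \eqref{T1} with $s=\rho(n_i)$, we have $\PP^y(E_i)\le Ce^{-c2^iD/\rho}$. On $E_i$ we also have $d(y,X_{n-n_{i+1}})\ge D/2$, so $\PP^y(E_i)\le Ce^{-I(n,cD)}$ by \eqref{T2}. Take the geometric mean of these bounds, and apply Lemma \ref{ldiag} to the last $n_{i+1}$ steps:
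\[
\PP^y(X_n\in B(z,Ar))\le C\frac{V(z,r)}{V(z,\rho)}e^{-I(n,cD)/2}\sum_{i\ge0}(2^iD/\rho)^{3\alpha}e^{-c2^iD/\rho}.
\]
The sum is bounded, and \eqref{I1} absorbs the factor $1/2$.
\end{proof}

\begin{proof}[Proof of the upper bound in Proposition \ref{pmain}]
Let $S=W-W_k$ and $\rho=\rho(n)$. Splitting at the first label $k$ gives
\begin{equation}\label{first}
g_n=\sum_{m=0}^{n-1}S^mW_kW^{n-1-m}.
\end{equation}
Let $G$ be the part of this sum with $m\le(n-1)/2$. For each path counted by $g_n$, either it or its reversal is counted by $G$. So $g_n(x,y)\le G(x,y)+G(y,x)$. For such $m$ we have $\rho(n-1-m)\asymp\rho$, and Lemma \ref{loff} gives
\[
W_kW^{n-1-m}(z,y)\le\frac{Ca_k}{V(z,\rho)}e^{-I(n,cd(y,z))}.
\]
By \eqref{VC}, \eqref{I1} and \eqref{I2}, we may replace $V(z,\rho)$ by $V(y,\rho)$ after changing the constants.

If $k\ge1$, then $S\le e^{-ca_k}W'$, where $W'$ is the truncation of level $k-1$. Either $d(y,z)\ge d(x,y)/2$ or $d(x,z)\ge d(x,y)/2$. In the second case use \eqref{T2} for $W'$, and $I_{k-1}\ge I_k$. We obtain
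\[
G(x,y)\le\frac{Ce^{-I(n,cd(x,y))}}{V(y,\rho)}\sum_{m<n}a_ke^{-cma_k}\le C\frac{1\wedge na_k}{V(y,\rho)}e^{-I(n,cd(x,y))}.
\]
If $k=0$, only $m=0$ contributes and the same bound holds. As before, $V(y,\rho)$ may be replaced by $V(x,\rho)$.
\end{proof}

\section{Lower bound}\label{sL}

\subsection{Near diagonal estimate}
\begin{lemma}\label{lnear}
For $\delta,K>0$ there exist $n_0,c>0$ such that, if $n\ge n_0$, $n\sigma\ge\delta r^w$ and $d(y,z)\le K\rho(n)$, then
\[
\PP^y(X_n\in B(z,r))\ge cV(z,r)/V(z,\rho(n)).
\]
\end{lemma}
\begin{proof}
Here constants may depend on $\delta$ and $K$. Put $\rho=\rho(n)$ and $V=V(z,\rho)$, and note that $\sigma/\rho^w\asymp1/n$. Let $\tau$ be the first step with label at least $l_*$. By \eqref{median} and \eqref{T1}, with probability at least $c$ we have $\tau\le n/2$ and $X_{\tau-1}\in B(z,C\rho)$. It therefore suffices to show that
\begin{equation}\label{goal}
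\langle W^tf,f'\rangle\ge c/V\qquad(t\in[n/2,n]\cap\mathbb Z)
\end{equation}
whenever $f,f'$ are regular, at scales in $[r_{l_*},r]$, about points of $B(z,C\rho)$.

Take $u$ from Lemma \ref{lweight} with $s=\rho$ and $\omega=e^{-d(z,\cdot)/\rho}$. Then $\norm u_2^2\asymp V$. Let $\pi=u^2\mu/\norm u_2^2$, and for $\epsilon>0$ set
\[
v_t=Ve^{-tL}f+\epsilon,\qquad\Psi_t=\log(v_t/u),\qquad G(t)=\pi(\Psi_t).
\]
Symmetrizing $-\langle Lv_t,u^2/v_t\rangle$ gives the identity
\[
\norm u_2^2G'(t)=\sum_{x,x'}W(x,x')u(x)u(x')\big(\cosh(\Psi_t(x)-\Psi_t(x'))-1\big)\mu_x\mu_{x'}-\E(u).
\]
By \eqref{PP} and \eqref{WP} with weight $\omega^2$, and the bound on $\E(u)$,
\[
nG'(t)\ge c\operatorname{Var}_\pi(\Psi_t)-C.
\]

Let $t\in[n/8,n]$. By \eqref{T1}, at least half of the mass of $e^{-tL}f$ lies in a ball $B(z,C\rho)$. By \eqref{L2} and Cauchy--Schwarz, $v_t\ge c$ on a subset of this ball of measure at least $cV$. So $\Psi_t\ge-C_1$ on a set of $\pi$-measure at least $c$, and
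\[
nG'\ge c\big((G+C_1)_-\big)^2-C\qquad\text{on }[n/8,n].
\]
Whatever the value of $G(n/8)$, this forces $G\ge-C$ on $[n/4,n]$. Let $\epsilon\downarrow0$, and let $\Psi'_t$ be the corresponding function for $f'$. For $t\in[n/2,n]$, Jensen's inequality yields
\[
V^2\langle e^{-tL}f,f'\rangle=\norm u_2^2\,\pi\big(e^{\Psi_{t/2}+\Psi'_{t/2}}\big)\ge cV.
\]

As the holding probability is bounded below, the spectrum of $L$ lies in $[0,2-c]$. On this interval $|(1-\xi)^t-e^{-t\xi}|\le Ct^{-1}e^{-2ct\xi}$. By \eqref{L2},
\[
|\langle(W^t-e^{-tL})f,f'\rangle|\le Ct^{-1}\norm{e^{-ctL}f}_2\norm{e^{-ctL}f'}_2\le\frac C{nV}.
\]
This proves \eqref{goal} for $n\ge n_0$.
\end{proof}

\subsection{Chaining}
Up to dilation, the cost $I$ is attained by one of two strategies: diffusing, or repeatedly jumping at a single scale.

\begin{lemma}\label{lchain}
If $n\ge1$ and $D\ge\rho(n)\vee d(y,z)$, then
\[
\PP^y(X_n\in B(z,r))\ge\frac{V(z,r)}{V(z,\rho(n))}e^{-I(n,CD)}.
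\]
\end{lemma}
\begin{proof}
Put $\rho=\rho(n)$. We choose large constants $K_1,K_2,K$, in this order. If $n\log\Phi(\lambda)<K\lambda D$ for all $\lambda\ge1/\rho$, then $I(n,(K+2)D)=\infty$ and there is nothing to prove. Otherwise, by \eqref{I2} and continuity, there is $s\in(0,\rho]$ with
\[
n\log\Phi(1/s)=KN,\qquad N:=D/s\ge1.
\]
Then $I(n,(K+2)D)\ge N$. By \eqref{I1}, it suffices to prove the lower bound $e^{-CN}V(z,r)/V(z,\rho)$.

Call a label $j\le k$ \emph{small} if $r_j\le s$, and \emph{large} otherwise. Put
\[
\theta=\sum_{j\text{ small}}a_j(r_j/s)^w,\qquad\ell=\sum_{j\text{ large}}a_j,\qquad\Phi=\Phi(1/s).
\]
Since $\theta+\ell\le1\wedge(\Phi-1)\le2\log\Phi$, we have $n(\theta+\ell)\le2KN$. Let $W'$ be the truncation to the small labels, or $\Id$ if there are none. Then
\begin{equation}\label{dom}
W\ge e^{-C\ell}W',\qquad W\ge e^{-C\ell}W'+\tfrac12W_j\quad(j\text{ large}).
\end{equation}
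When there are no small labels, this follows from $\ell\ge a_0$ and the holding probability.

In each case below we split $n$ into $\nu\le n$ blocks of lengths $m\in[n/(2\nu),2n/\nu]$. We also choose points $y=z_0,\dots,z_\nu=z$ on a geodesic, with gaps at most $\lceil D/\nu\rceil$.

\emph{Case 1: $n\theta\ge K_1N$.} Then $s\ge1$. Take $\nu=\lceil N\rceil$. The gaps are at most $2s$, and $K_1/4\le m\theta\le4K$. In particular $m\ge K_1/4$. The parameters $r',\sigma',\rho'$ of $W'$ satisfy $r'\le s$, $\sigma'=\theta s^w$ and $s\le\rho'(m)\le Cs$. If $K_1$ is large, Lemma \ref{lnear} applies to $W'$ with $\delta=1$ and distances up to $5\rho'(m)$.

Average its conclusion over target centres in $B(z_{i+1},s)$. From any point of $B(z_i,2s)$, the $W'$-chain then ends the block in $B(z_{i+1},2s)$ with probability at least $c$. The last block ends in $B(z,r')\subset B(z,r)$ with probability at least $cV(z,r')/V(z,s)$. This is at least $cV(z,r)/V(z,\rho)$, because either $r'=r$ or $r'>s/2$. Multiplying these bounds and using \eqref{dom} finishes this case.

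\emph{Case 2: $n\theta<K_1N$.} We have $\Phi-1\ge KN/n$, and the small labels contribute at most $e^w\theta$ to $\Phi-1$. For large $K$, the large labels therefore contribute at least half of it. As $\sum_{j\text{ large}}e^{-r_j/s}\le1$, some large $j$ satisfies, with $q=r_j/s>1$,
\begin{equation}\label{good}
a_je^{(w+1)q}\ge\frac{\Phi-1}2\ge\frac{KN}{2n}.
\end{equation}
In particular $KN/n=\log\Phi\le(w+3)q$. Take $\nu=\lceil K_2N/q\rceil$. Since $N/q=D/r_j\ge1$, we have $\nu\le2K_2N/q$. If $K\ge2(w+3)K_2$, then $\nu\le n$, and \eqref{good} gives $ma_j\ge e^{-(w+1)q}$.

For large $K_2$ the gaps are at most $\lceil r_j/8\rceil$, and
\[
m\theta s^w\le2K_1qs^w/K_2\le\delta_0(r_j/16)^w.
\]
By \eqref{T3}, any run of at most $m$ steps of $W'$ has displacement at most $r_j/16$ with probability at least $c$. Starting in $B(z_i,r_j/8)$, make such a run, then one step of label $j$ into $B(z_{i+1},r_j/16)$, then another such run. The middle step has length at most $r_j$, so it has probability at least $ca_j$. It can be placed in $m$ positions. By \eqref{dom}, the block ends in $B(z_{i+1},r_j/8)$ with probability at least
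\[
c\,ma_je^{-Cm\ell}\ge e^{-Cq-Cm\ell}.
\]
The product over all blocks is at least $e^{-Cq\nu-Cn\ell}\ge e^{-CN}$, and $B(z,r_j/8)\subset B(z,r)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Proposition \ref{pmain}]
We may assume $a_k>0$. Put $\rho=\rho(n)$ and $d=d(x,y)$, and take $\delta_0$ valid for $W$ and its truncations. In \eqref{first} keep the terms with $m\le\frac{n-1}2\wedge\frac1{a_k}$, or only $m=0$ if $k=0$. By \eqref{trunc} and \eqref{T3}, whenever $n\sigma\le\delta_0s^w$,
\begin{equation}\label{red}
g_n(x,y)\ge c(1\wedge na_k)\min_{\substack{z\in B(x,s)\\(n-1)/2\le n'<n}}\frac{\PP^y(X_{n'}\in B(z,r))}{V(z,r)}.
\end{equation}

Suppose first that $d\le c_1\rho$, with $c_1$ small. There are three cases.
\begin{enumerate}[(i)]
\item If $n\sigma\le\delta_0(r/4)^w$, then $\rho\le2r$ and $d\le r/4$. Take $s=r/4$. Then $B(z,r)\supset B(y,r/4)$, and \eqref{T3} applies.
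\item If $n\sigma>\delta_0(r/4)^w$ and $n$ exceeds a suitable constant $n_1$, take $s=\delta_0^{-1/w}\rho$ and apply Lemma \ref{lnear}. Here $n_1$ does not depend on $c_1\le1$.
\item If $n\le n_1$, then $\rho\le Cr$, so $d\le r$ for small $c_1$. Make one step of label $k$ and then hold.
\end{enumerate}
In each case $g_n(x,y)\ge c(1\wedge na_k)/V(x,\rho)$.

Now let $d>c_1\rho$. If $n=1$, then $I(1,Cd)=\infty$ for large $C$. If $n\ge2$, take $s=\delta_0^{-1/w}\rho$ in \eqref{red}. Then $n'\ge n/4$ and $V(z,\rho(n'))\asymp V(x,\rho)$. Lemma \ref{lchain} with $D=d+s\le Cd$, together with \eqref{I1}, gives the required bound. This proves Proposition \ref{pmain}, and with it Theorem \ref{tB}.
\end{proof}

\end{document}
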